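# Proper Actions on C\*-Algebras, and the Non-Existence of an Intrinsic Generalized Fixed-Point Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rieffel asked for an intrinsic definition of proper actions on C\*-algebras and of their generalized fixed-point algebras. We answer both parts of this question negatively, in the sense of descriptive set theory. Let $G$ be any non-compact second countable Abelian group, for example $\mathbb Z$ or $\mathbb R$. The actions of $G$ on one fixed AF algebra which have a generalized fixed-point algebra form a complete analytic set, so no Borel condition describes them. Moreover, no analytic rule, natural or not, produces a generalized fixed-point algebra for each action which has one. We extend the first result to groups having a non-compact closed Abelian subgroup. Finally, we construct a solvable group for which it already holds for the actions on the compact operators that come from square-integrable representations.

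&nbsp;

For a proper action of a locally compact group on a space, the functions on the orbit space form a C\*-algebra which is Morita equivalent to an ideal of the crossed product. Rieffel [Rf1] extended this to non-commutative algebras, with a *generalized fixed-point algebra* in place of the orbit space. His definition requires the existence of a dense subalgebra with good properties, and the fixed-point algebra is built from that subalgebra. In [Rf2] he set out to remove this auxiliary choice. He sought a condition on the action alone, and an intrinsic construction of the fixed-point algebra. The second problem was left open, and the condition was offered as tentative.

Several difficulties have been found since. Exel [E] showed that the algebra proposed in [Rf2] can be too big, and introduced relative continuity. Meyer [Me] showed that this is the right condition for the Morita equivalence. He and Buss [Me, BM] found actions satisfying the condition of [Rf2] with no generalized fixed-point algebra, and others with several. Buss and Echterhoff [BE] showed that non-uniqueness also occurs under the definition of [Rf1]. These examples leave two possibilities. The condition of [Rf2] might be repaired by adding further conditions, such as semicontinuity of spectral multiplicities. And there might be a rule, perhaps using auxiliary data such as a basis, which produces one generalized fixed-point algebra whenever there are any.

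We show that no Borel condition achieves the first aim, and that no analytic rule achieves the second. For every non-compact Abelian group, the proper actions on a certain AF algebra form a complete analytic set (Theorem 3.6). This holds for the definition of [Rf1], for that of Exel and Meyer, and, as far as non-Borelness is concerned, for every notion between them. So the existential quantifier in those definitions cannot be eliminated. It follows that Exel's problem of recognizing the dual actions on Fell bundles has no Borel solution either. We then show that no analytic rule selects a generalized fixed-point algebra (Theorem 3.8). The candidate in [Rf2] is given by such a rule, and so is any refinement of it by countably many Borel conditions.

The mechanism is as follows. The spectral multiplicity of an action is defined only almost everywhere. A generalized fixed-point algebra must choose a semicontinuous version of it, which may drop on a closed null set. We arrange that it is forced to drop somewhere on each member of a prescribed family of finite sets. Deciding whether one closed null set meets all of these is as hard as deciding whether a tree has an infinite branch.

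Semicontinuity of rank is already the obstruction in the examples of [Me, BM], and the use of limits with multiplicity goes back to Green [G1]. Our models for the form of the result are the Kaufman–Solovay theorem on sets of uniqueness (see [KL]) and the theorem of Foreman, Rudolph and Weiss [FRW]. For descriptive set theory in C\*-algebras see [FTT].

Section 1 recalls the definitions and says what we mean by "intrinsic". Section 2 contains the combinatorics. Section 3 proves the main theorems, and section 4 passes to non-Abelian groups by induction. In section 5 we treat the test case of [Rf2], the algebra of compact operators.

## 1. Proper Actions and Definable Sets

Groups are locally compact and second countable, and the algebras acted upon are separable. Inner products are linear in the second variable, and $\theta_{\xi,\zeta}\eta=\xi\langle\zeta,\eta\rangle$. We write $\mathcal K(H)$ for the compact operators on $H$.

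Let $\alpha$ be an action of $G$ on $A$. Let $\mathcal P_\alpha$ be the span of those $a\ge0$ for which $\int_K\alpha_x(a)\,dx$ converges strictly in $M(A)$ as $K$ increases through the compact subsets of $G$. Denote the limit by $\psi_\alpha(a)$. We call $\alpha$ *strictly integrable* if $\mathcal P_\alpha$ is dense. This is the tentative definition 4.5 of [Rf2]. It clearly passes to $qAq$ for any invariant projection $q\in M(A)$.

We say that an operator $f$ on the Hilbert module $L^2(G,A)$ *has kernel* $k$, where $k:G\times G\to A$ is continuous, if
$$
\langle\xi,f\eta\rangle=\iint\xi(x)^*k(x,y)\eta(y)\,dx\,dy\qquad(\xi,\eta\in C_c(G,A)).
$$
The reduced crossed product $A\rtimes_rG$ is the norm closure of the operators with kernel $\alpha_x(f(x^{-1}y))$, for $f\in C_c(G,A)$.

**1.1 Definition** ([E, Me]). A subspace $\mathcal R\subseteq A$ is *relatively continuous* if for all $a,b\in\mathcal R$ there is an element $[a,b]$ of $A\rtimes_rG$ with kernel $\alpha_x(a)^*\alpha_y(b)$. We call $\alpha$ *$C^*$-proper* if it has a dense relatively continuous subspace. We call $\alpha$ *$L^1$-proper* if it is proper in the sense of [Rf1].

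We use the following known facts.

- By section 2 of [BE], $\alpha$ is $L^1$-proper if and only if there is a dense subspace $\mathcal R$ such that $a^*\alpha_x(b)$ and $\Delta(x)^{-1/2}a^*\alpha_x(b)$ are in $L^1(G,A)$ for all $a,b\in\mathcal R$. Such a subspace is relatively continuous.
- By proposition 6.5 of [Me], if $\mathcal R$ is dense and relatively continuous then $ab^*\in\mathcal P_\alpha$ for $a,b\in\mathcal R$.

Thus $L^1$-proper implies $C^*$-proper, which implies strictly integrable.

**1.2 Definition.** A *generalized fixed-point algebra* for $\alpha$ is a C\*-subalgebra of $M(A)$ which is the closed span of $\{\psi_\alpha(ab^*):a,b\in\mathcal R\}$ for some dense relatively continuous subspace $\mathcal R$.

The algebras constructed in [Rf1] and [Me] have this form. By [Me], an action has a generalized fixed-point algebra exactly when it is $C^*$-proper.

Let $\mathrm{Act}(G,A)$ be the Polish space of actions of $G$ on $A$. Here convergence means that $\alpha_x(a)$ converges in norm for each $a$, uniformly for $x$ in compact sets. We give $M(A)$ the standard Borel structure coming from the strict topology. A set is *analytic* if it is a Borel image of a standard Borel space. An analytic set is *complete* if every analytic subset of $\mathbb N^{\mathbb N}$ is a continuous preimage of it. Such a set is not Borel [Ke].

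Consider a condition on $\alpha$ built from norm inequalities involving a dense sequence in $A$, using integrals, limits and countable quantifiers. It defines a Borel subset of $\mathrm{Act}(G,A)$. Consider next a recipe for a subset of $M(A)$ which may also use existential quantifiers over elements, or over sequences of elements. It defines an analytic subset of $\mathrm{Act}(G,A)\times M(A)$. These are our two interpretations of "intrinsic".

For example, the relation $a\in\mathcal P_\alpha^+$ is Borel in $(\alpha,a)$, and $\psi_\alpha(a)$ is a Borel function on it. So the elements $\psi_\alpha(a^*b)$ with $a,b\in\mathcal P_\alpha$ form an analytic family. They generate the algebra proposed in definition 6.4 of [Rf2].

**1.3 Proposition.** *The $L^1$-proper actions and the $C^*$-proper actions form analytic subsets of $\mathrm{Act}(G,A)$.*

*Proof.* In both cases we may take $\mathcal R$ to be the span of a sequence $(a_n)$, and density of this span is a Borel condition. The integrals in the criterion of [BE] are lower semicontinuous in $(\alpha,a_m,a_n)$. This settles the first case.

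For the second, $[a_m,a_n]$ exists if and only if there is a sequence in the standard Borel space $C_c(G,A)$ whose operators are norm-Cauchy and whose kernels converge weakly to the required kernel. Operator norms and weak convergence can be tested on a countable subset of $C_c(G,A)$. So these are Borel conditions on $\alpha$ and the sequences, and we obtain the desired set by projection. ∎

## 2. Trees and Closed Null Sets

Let $\Sigma$ be the set of non-empty finite sequences $t=(t_1,\dots,t_k)$ of natural numbers. A *tree* is a subset of $\Sigma$ closed under taking non-empty initial segments. A *branch* is an infinite sequence all of whose initial segments lie in the tree. The trees form a closed subset of $2^\Sigma$. The set $\mathrm{IF}$ of trees having a branch is complete analytic (theorem 27.1 of [Ke]).

For a tree $\tau$ set
$$
S(\tau)=\{t\in\Sigma:\text{ no } s\in\tau\text{ of the same length has } s_i\le t_i\text{ for all } i\}.
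$$
The map $\tau\mapsto S(\tau)$ is continuous, since only finitely many $s$ lie below each $t$.

**2.1 Lemma.** *If some infinite sequence $(t_i)$ has no initial segment in $S(\tau)$, then $\tau\in\mathrm{IF}$.*

*Proof.* The elements of $\tau$ lying coordinatewise below $(t_i)$ form a finitely branching tree with elements of every length. Apply König's lemma. ∎

Let $\Gamma$ be a non-discrete Abelian group, written additively. Fix a decreasing base $(I_i)$ of open neighborhoods of $0$. For each $i$ fix a sequence $(z(i,n))_n$ which is dense in $I_i$. For $t=(t_1,\dots,t_k)$ put
$$
F_t=\{z(1,t_1),\dots,z(k,t_k)\}.
$$

**2.2 Proposition.** *If $\tau\in\mathrm{IF}$, then some countable compact set meets $F_t$ for every $t\in S(\tau)$. Conversely, if some closed null set meets all these $F_t$, then $\tau\in\mathrm{IF}$.*

*Proof.* Let $(n_i)$ be a branch, and let
$$
N=\{0\}\cup\{z(i,n):i\ge1,\ n<n_i\}.
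$$
This set is countable and compact. If $t\in S(\tau)$ then $t_i<n_i$ for some $i$, so $N$ meets $F_t$.

Conversely, a closed null set $N$ is nowhere dense. So for each $i$ there is a $t_i$ with $z(i,t_i)\notin N$. If $N$ meets $F_t$ for all $t\in S(\tau)$, then no initial segment of $(t_i)$ lies in $S(\tau)$. Apply Lemma 2.1. ∎

The next result will show that the null set cannot be chosen definably.

**2.3 Proposition.** *There is no family of analytic sets $X_{i,n}\subseteq\mathrm{IF}$ such that*

1. *$\bigcup_nX_{i,n}=\mathrm{IF}$ for each $i$;*
2. *if $t=(t_1,\dots,t_k)$ and $\tau\in X_{1,t_1}\cap\dots\cap X_{k,t_k}$, then $t\notin S(\tau)$.*

*Proof.* Novikov's separation theorem (28.5 of [Ke]) says that countably many analytic sets with empty intersection have Borel supersets with empty intersection. Apply it inside the clopen set $\{\tau:t\in S(\tau)\}$. We obtain Borel sets $B_i^t\supseteq X_{i,t_i}$, for $i\le k$, such that $t\notin S(\tau)$ whenever $\tau\in\bigcap_{i\le k}B^t_i$.

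Let $B_{i,n}$ be the intersection of the $B_i^t$ over all $t$ with $t_i=n$, and put $B=\bigcap_i\bigcup_nB_{i,n}$. Then $B$ is Borel, and it contains $\mathrm{IF}$ by (1). If $\tau\in B$, choose $t_i$ with $\tau\in B_{i,t_i}$ for each $i$. No initial segment of $(t_i)$ is in $S(\tau)$, so $\tau\in\mathrm{IF}$. Thus $\mathrm{IF}=B$ is Borel, a contradiction. ∎

## 3. Actions of Abelian Groups

In this section $G$ is Abelian and non-compact. Its dual group $\Gamma$ is not discrete, so section 2 applies to it. Let $H=L^2(\Gamma)$, and let $U_x$ be multiplication by $\gamma\mapsto\gamma(x)$.

Let $C=\Sigma\times\mathbb N$. We write $c\to\infty$ when $c$ leaves every finite subset of $C$. For $c=(t,j)$ let $k_c$ be the length of $t$, and put $z_{c,i}=z(i,t_i)$. The index $j$ only serves to repeat each $t$ infinitely often. Set
$$
H_c=H\otimes\mathbb C^{k_c},\qquad U^c_x=\bigoplus_{i\le k_c}\overline{z_{c,i}(x)}\,U_x .
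$$
For $\eta=(\eta_i)\in H_c$ put $\tilde\eta(\gamma)=(\eta_i(\gamma+z_{c,i}))_i\in\mathbb C^{k_c}$. In this picture $U_x^c$ becomes multiplication by $\gamma(x)$. We treat $\infty$ as one further index, with $H_\infty=H$, $U^\infty=U$ and $\tilde\eta=\eta$.

**3.1 Definition.** Let $A$ be the C\*-algebra of families $a=(a_c)_{c\in C\cup\{\infty\}}$ with $a_c\in\mathcal K(H_c)$ and
$$
\|a_c-a_\infty\otimes1\|\to0\quad\text{as } c\to\infty .
$$
Let $\beta$ be the action $\beta_x(a)_c=U^c_xa_cU_x^{c*}$.

This does define an action, because $U^c_x(a_\infty\otimes1)U_x^{c*}=U_xa_\infty U_x^*\otimes1$. The algebra $A$ is the stabilization of the unitization of $\bigoplus_cM_{k_c}$. So it is a liminal AF algebra whose spectrum is a convergent sequence, and it does not depend on $G$.

A bounded family $(m_c)$ with $m_\infty=1$ is a multiplier of $A$ provided that, for each $a\in\mathcal K(H)$,
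$$
\|(m_c-1)(a\otimes1)\|+\|(m_c^*-1)(a\otimes1)\|\to0. \tag{1}
$$

Choose compact neighborhoods $E_c\ne\Gamma$ of $0$ which shrink to $0$ as $c\to\infty$. Let $e_{c,i}$ be the projection on $H_c$ which multiplies the $i$-th coordinate by the characteristic function of $E_c+z_{c,i}$ and kills the others. Thus it picks out the $i$-th coordinate of $\tilde\eta$ over $E_c$. It commutes with $U^c$. Since the measure of $E_c$ tends to $0$,
$$
\max_i\|e_{c,i}(a\otimes1)\|\to0\qquad(a\in\mathcal K(H)). \tag{2}
$$

For $S\subseteq\Sigma$ put $q^S_c=1-e_{c,1}$ if $c\in S\times\mathbb N$, and $q_c^S=1$ otherwise. By (1) and (2), $q^S$ is an invariant projection in $M(A)$. Our examples are the restrictions of $\beta$ to the corners $A_S=q^SAq^S$.

These corners can all be identified with $A$. Let $p_c$ be the projection of $H$ onto the functions vanishing on $E_c+z_{c,1}$. It has infinite rank, and $p_c\to1$ strongly. Choose finite-rank projections $P_c\to1$ so slowly that $\|(1-p_c)P_c\|\to0$. For large $c$, extend the isometric part of $p_cP_c$ to an isometry $w_c$ of $H$ onto $p_cH$. For the remaining $c$ take any such isometry. Then $w_c$ and $w_c^*$ tend strongly to $1$.

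Put $J_c^S=w_c\oplus1\oplus\dots\oplus1$ if $c\in S\times\mathbb N$, and $J^S_c=1$ otherwise. By (1), $J^S$ is an isometry in $M(A)$ with range projection $q^S$, and it depends strictly continuously on $S$. Hence
$$
\alpha^S_x(a)=J^{S*}\beta_x(J^SaJ^{S*})J^S
$$
defines a continuous map $S\mapsto\alpha^S$ from $2^\Sigma$ to $\mathrm{Act}(G,A)$. We identify $(A,\alpha^S)$ with $(A_S,\beta)$. This does not change the components at $\infty$.

**3.2 Proposition.** *If some closed null set $N$ meets $F_t$ for every $t\in S$, then $\alpha^S$ is $L^1$-proper.*

*Proof.* For $c\in S\times\mathbb N$ choose $i(c)$ with $z_{c,i(c)}\in N$. Let $u_c$ be the self-adjoint unitary which interchanges coordinates $1$ and $i(c)$ of $\tilde\eta(\gamma)$ for $\gamma\in E_c$, and does nothing elsewhere. Put $u_c=1$ for the other indices. Each $u_c$ commutes with $U^c$. By (1) and (2), $u$ is an invariant unitary multiplier. It conjugates $q^S$ to the projection $q'$ with $q'_c=1-e_{c,i(c)}$ for $c\in S\times\mathbb N$, and $q_c'=1$ otherwise. So it suffices to treat $q'Aq'$.

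For open $O\subseteq\Gamma$, let $\mathcal S(O)$ consist of the Fourier transforms of elements of $L^1(G)$ which have compact support in $O$. It is dense in $L^2(O)$, and is closed under products and complex conjugation. By Fourier inversion, $x\mapsto\langle\xi,U_x\xi'\rangle$ is in $L^1(G)$ for $\xi,\xi'\in\mathcal S(\Gamma)$.

Let $\mathcal R$ be spanned by elements of two kinds.

(a) The elements whose only non-zero component is $a_c=\theta_{\xi,\zeta}$ for one $c\in C$. Here $\xi,\zeta\in q_c'H_c$, and the coordinates of $\xi$ are in $\mathcal S(\Gamma)$.

(b) Let $\xi\in\mathcal S(\Gamma\setminus N)$ and $\zeta\in H$. The support of $\xi$ is disjoint from $N+E_c$ for all but finitely many $c$. For these $c$ put $a_c=(\theta_{\xi,\zeta}\otimes1)q_c'$, and for the other $c\in C$ put $a_c=0$. Put $a_\infty=\theta_{\xi,\zeta}$. The choice of $i(c)$ gives $q_c'a_c=a_c$, so that $a\in q'Aq'$.

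The elements (a) span a dense subspace of the kernel of $a\mapsto a_\infty$. Since $N$ is null, the elements (b) span a dense subspace of the quotient. So $\mathcal R$ is dense.

For two elements $a,b$ of kind (b), with data $(\xi,\zeta)$ and $(\xi',\zeta')$, we have
$$
\|a^*\beta_x(b)\|=\sup_c\|a_c^*U_x^cb_c\|\le\|\zeta\|\,\|\zeta'\|\,|\langle\xi,U_x\xi'\rangle| .
$$
If $a$ or $b$ is of kind (a), only one $c$ contributes, and the norm is bounded by a finite sum of such terms. In every case it is integrable, and the criterion of [BE] applies. ∎

Taking $S=\emptyset$ shows that $\beta$ is $L^1$-proper. Passing to corners, we obtain:

**3.3 Corollary.** *Every $\alpha^S$ is strictly integrable.*

We turn to the converse of Proposition 3.2. For $c\in C\cup\{\infty\}$, $\gamma\in\Gamma$ and $f\in C_c(G,A_S)$, put
$$
\Pi_{c,\gamma}(f)=\int f(x)_c\,U_x^c\,\overline{\gamma(x)}\,dx .
$$
This is the integrated form of a covariant representation. Since $G$ is Abelian, it extends to $A_S\rtimes_rG$. For every $f$ in the crossed product, $\Pi_{c,\gamma}(f)$ is norm-continuous in $\gamma$, and
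$$
\Big\|\Pi_{c,0}(f)-\bigoplus_{i\le k_c}\Pi_{\infty,z_{c,i}}(f)\Big\|\to0\quad\text{as } c\to\infty. \tag{3}
$$
Indeed, for $f\in C_c(G,A_S)$ the norm in (3) is at most $\int\|f(x)_c-f(x)_\infty\otimes1\|\,dx$. Both statements follow for such $f$ by dominated convergence, and then for all $f$ by density.

**3.4 Lemma.** *Let $a,b\in A_S$ be such that $[a,b]$ exists, and let $v,w\in H_c$. Then for almost every $\gamma$,*
$$
\langle v,\Pi_{c,\gamma}([a,b])w\rangle=\langle\widetilde{a_cv}(\gamma),\widetilde{b_cw}(\gamma)\rangle .
$$

*Proof.* Let $\varphi$ be a continuous integrable function on $\Gamma$ such that $\hat\varphi(x)=\int\varphi(\gamma)\overline{\gamma(x)}\,d\gamma$ has compact support. The dual action $\hat\beta_\gamma$ multiplies kernels by $\overline{\gamma(x^{-1}y)}$, and $\Pi_{c,\gamma}=\Pi_{c,0}\circ\hat\beta_\gamma$. Comparing kernels, we see that $\int\varphi(\gamma)\hat\beta_\gamma([a,b])\,d\gamma$ is the element $x\mapsto\hat\varphi(x)a^*\beta_x(b)$ of $C_c(G,A_S)$. Therefore
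$$
\int\varphi(\gamma)\,\Pi_{c,\gamma}([a,b])\,d\gamma=a_c^*\Big(\int\hat\varphi(x)U_x^c\,dx\Big)b_c .
$$
By Fourier inversion, the middle operator multiplies $\tilde\eta$ by $\varphi$.

Thus the difference $\delta\in L^\infty+L^1$ of the two sides of the asserted equation satisfies $\int\varphi\delta=0$. The class of functions $\varphi$ is stable under multiplication by characters, so $\varphi\delta=0$ almost everywhere. It is non-zero and stable under translation, so $\delta=0$ almost everywhere. ∎

**3.5 Proposition.** *Let $\mathcal R\subseteq A_S$ be dense and relatively continuous, and let*
$$
O=\{\gamma:\Pi_{\infty,\gamma}([a,a])\ne0\text{ for some } a\in\mathcal R\}.
$$

1. *The set $O$ is open, and its complement is null.*
2. *No $F_t$ with $t\in S$ is contained in $O$.*
3. *Let $D$ be the closed span of the $\psi_\beta(ab^*)$ for $a,b\in\mathcal R$. For each $d\in D$ the operator $d_\infty$ is multiplication by a continuous function, and $O$ is the set where these functions do not all vanish.*

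*Proof.* (1) Continuity in $\gamma$ shows that $O$ is open. By Lemma 3.4 each function $a_\infty v$, for $a\in\mathcal R$ and $v\in H$, vanishes almost everywhere off $O$. These functions are dense in $H$, so the complement of $O$ is null.

(2) Suppose that $t\in S$ has length $k$ and that $F_t\subseteq O$. Write $z_i=z(i,t_i)$. Choose $a^i\in\mathcal R$ and $v_i\in H$ with
$$
\rho_i=\langle v_i,\Pi_{\infty,z_i}([a^i,a^i])v_i\rangle\ne0 .
$$
Let $(\epsilon_i)$ be the standard basis of $\mathbb C^k$. For $c=(t,j)$ consider the continuous $k\times k$ matrix function
$$
M_c(\gamma)_{il}=\langle v_i\otimes\epsilon_i,\ \Pi_{c,\gamma}([a^i,a^l])(v_l\otimes\epsilon_l)\rangle .
$$
By Lemma 3.4 it is almost everywhere the Gram matrix of the vectors $\tilde\eta_i(\gamma)\in\mathbb C^k$, where $\eta_i=a_c^i(v_i\otimes\epsilon_i)$.

Each $\eta_i$ lies in $q^S_cH_c$, so the first coordinate of $\tilde\eta_i$ vanishes on $E_c$. Hence $\det M_c=0$ almost everywhere on $E_c$. Since $E_c$ is a neighborhood of $0$, we have $\det M_c(0)=0$. But by (3), $M_c(0)$ converges to the invertible matrix $\mathrm{diag}(\rho_i)$ as $j\to\infty$. This is a contradiction.

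(3) By Plancherel's theorem, $\int|\langle U_x\zeta,\xi\rangle|^2dx=\int|\zeta|^2|\xi|^2d\gamma$ for $\zeta,\xi\in H$. So if $(v_n)$ is an orthonormal basis of $H$, then $\psi_\beta(aa^*)_\infty$ is multiplication by $\sum_n|a_\infty v_n|^2$.

By Lemma 3.4, for almost every $\gamma$ the operator $\Pi_{\infty,\gamma}([a,a])$ has the matrix entries $\overline{(a_\infty v_m)(\gamma)}\,(a_\infty v_n)(\gamma)$. Its norm is therefore this same sum. Thus $\psi_\beta(aa^*)_\infty$ is multiplication by the continuous function $\|\Pi_{\infty,\gamma}([a,a])\|$. The assertion follows by polarization and uniform limits. ∎

Propositions 3.2 and 3.5 give an exact criterion for our family. Combining it with Propositions 1.3 and 2.2 and Corollary 3.3, we obtain the first main theorem.

**3.6 Theorem.** *Let $G$ be a non-compact Abelian group. For $S\subseteq\Sigma$ the following are equivalent:*

1. *$\alpha^S$ is $L^1$-proper;*
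2. *$\alpha^S$ has a generalized fixed-point algebra;*
3. *some closed null subset of $\Gamma$ meets $F_t$ for every $t\in S$.*

*For $S=S(\tau)$ they hold if and only if $\tau$ has a branch. Consequently the $L^1$-proper actions and the $C^*$-proper actions form complete analytic subsets of $\mathrm{Act}(G,A)$. No Borel condition is satisfied by all $L^1$-proper actions while failing for all strictly integrable actions which have no generalized fixed-point algebra.*

The last assertion holds because the preimage of such a condition under $\tau\mapsto\alpha^{S(\tau)}$ would be $\mathrm{IF}$.

We remark that for every $S$ the action is $L^1$-proper on the ideal $\{a_\infty=0\}$ and on each irreducible quotient. This is seen by using the rank-one operators in the proof of Proposition 3.2. So the obstruction is invisible in any single irreducible representation.

For Abelian $G$, the $C^*$-proper actions are exactly those conjugate to the dual action on the C\*-algebra of a Fell bundle over $\Gamma$ [E, BM]. Hence:

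**3.7 Corollary.** *The actions on $A$ which are conjugate to dual actions on Fell bundles over $\Gamma$ form a complete analytic set.*

Theorem 3.6 does not by itself exclude a definition which attaches a distinguished subspace to every action and then asks that it be dense, as is done in [Rf2]. The second main theorem shows that no such definition can supply the fixed-point algebra. For a set of pairs $\mathcal D$, we write $\mathcal D_\alpha$ for its section over $\alpha$.

**3.8 Theorem.** *Let $G$ be a non-compact Abelian group.*

1. *There is no analytic set $\mathcal D\subseteq\mathrm{Act}(G,A)\times M(A)$ such that, for every $L^1$-proper $\alpha$, the C\*-algebra generated by $\mathcal D_\alpha$ is a generalized fixed-point algebra for $\alpha$.*
2. *There is no analytic set $\mathcal R\subseteq\mathrm{Act}(G,A)\times A$ such that, for every $L^1$-proper $\alpha$, the section $\mathcal R_\alpha$ is a dense relatively continuous subspace.*

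*Proof.* Suppose that one of these sets exists. For $\tau\in\mathrm{IF}$ the action $\alpha=\alpha^{S(\tau)}$ is $L^1$-proper. Let $O_\tau$ be the open set which Proposition 3.5 attaches to the resulting algebra or subspace. Fix a countable base for the topology of $\Gamma$.

In the first case, Proposition 3.5(3) shows that $z\in O_\tau$ if and only if there are $d\in\mathcal D_\alpha$, a basic neighborhood $W$ of $z$ and a rational $r>0$ with $d_\infty^*d_\infty\ge r1_W$.

In the second case, Lemma 3.4 shows that $z\in O_\tau$ if and only if there are $a\in\mathcal R_\alpha$, $v\in H$, and $W,r$ as before, with $|a_\infty v|\ge r$ almost everywhere on $W$.

These inequalities are Borel conditions on $d$ and on $(a,v)$. So in either case the sets
$$
X_{i,n}=\{\tau\in\mathrm{IF}:z(i,n)\in O_\tau\}
$$
are analytic. Each $O_\tau$ is open and dense, so for every $i$ it contains some $z(i,n)$. If $F_t\subseteq O_\tau$, then $t\notin S(\tau)$ by Proposition 3.5(2). This contradicts Proposition 2.3. ∎

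Notice that no invariance under conjugacy is assumed here, and nothing is required of the rule at actions which are not proper.

## 4. Induced Actions

Let $G$ now be any group, let $G_0$ be a closed subgroup, and let $\alpha$ be an action of $G_0$ on a C\*-algebra $A$. The induced algebra $\tilde A$ consists of the continuous functions $\tilde a:G\to A$ such that $\tilde a(xh)=\alpha_h^{-1}(\tilde a(x))$ for $h\in G_0$ and $\|\tilde a(\cdot)\|\in C_0(G/G_0)$. The group $G$ acts on it by left translation. The following fact is a form of Green's imprimitivity theorem [G2], and we give a direct proof.

**4.1 Proposition.** *The action on $\tilde A$ is $C^*$-proper if and only if $\alpha$ is.*

*Proof.* Evaluation at the identity of $G$ represents $\tilde A\rtimes_rG$ on $L^2(G,A)$. This representation is faithful, because evaluation at any other point gives a translate of it. Its range is the closure of the operators with continuous kernels $k:G\times G\to A$ such that $k(hx,hy)=\alpha_h(k(x,y))$ for $h\in G_0$, and whose support is compact modulo the diagonal action of $G_0$. The element $[\tilde a,\tilde b]$ exists exactly when some operator in this range has kernel $\tilde a(x^{-1})^*\tilde b(y^{-1})$.

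For real $\varphi\in C_c(G)$ define $Y_\varphi:L^2(G_0,A)\to L^2(G,A)$ by
$$
(Y_\varphi\xi)(x)=\int_{G_0}\varphi(h^{-1}x)\xi(h)\,dh .
$$
Its kernel is scalar, and it is bounded by Schur's test. Both $Y_\varphi$ and $Y_\varphi^*$ preserve continuous functions of compact support. Composition with them preserves the equivariance and support conditions on kernels. Hence
$$
Y_\varphi(A\rtimes_rG_0)Y_{\varphi'}^*\subseteq\tilde A\rtimes_rG,\qquad
Y_\varphi^*(\tilde A\rtimes_rG)Y_{\varphi'}\subseteq A\rtimes_rG_0 .
$$

For $a\in A$ put $a^\varphi(x)=\int_{G_0}\varphi(h^{-1}x^{-1})\alpha_h(a)\,dh$, an element of $\tilde A$. Comparing kernels gives $Y_\varphi[a,b]Y_{\varphi'}^*=[a^\varphi,b^{\varphi'}]$. As $a$ ranges over a dense subspace and $\varphi$ varies, the $a^\varphi$ span a dense subspace of $\tilde A$, by a partition of unity on $G/G_0$. This proves one implication.

For $\tilde a\in\tilde A$ put $\tilde a_\varphi=\int_G\varphi(x)\tilde a(x^{-1})\,dx\in A$. Then $\alpha_h(\tilde a_\varphi)=\int_G\varphi(h^{-1}x)\tilde a(x^{-1})\,dx$, and so $Y_\varphi^*[\tilde a,\tilde b]Y_{\varphi'}=[\tilde a_\varphi,\tilde b_{\varphi'}]$. As $\tilde a$ ranges over a dense subspace, the $\tilde a_\varphi$ span a dense subspace of $A$. This proves the other implication. ∎

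Take $G_0$ to be Abelian and non-compact, and induce the action $\beta$ of section 3. The constant function $q^S$ is an invariant projection in $M(\tilde A)$. It depends strictly continuously on $S$, and its corner is the algebra induced from $A_S$. Theorem 3.6 now gives:

**4.2 Theorem.** *Suppose that $G$ has a non-compact closed Abelian subgroup. Then $G$ has a $C^*$-proper action on a liminal C\*-algebra $\tilde A$, with a strictly continuous family of invariant projections $q_\tau\in M(\tilde A)$ indexed by trees, such that:*

1. *the action on every corner $q_\tau\tilde Aq_\tau$ is strictly integrable;*
2. *this action has a generalized fixed-point algebra if and only if $\tau$ has a branch.*

*In particular, the invariant corners which have a generalized fixed-point algebra do not form a Borel set.*

This covers every non-compact connected group, and every countable group having an infinite Abelian subgroup.

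## 5. Square-Integrable Representations

By theorems 7.9 and 7.14 of [Rf2], the action $\mathrm{Ad}\,U$ on the compact operators is strictly integrable exactly when $U$ is square-integrable, that is, contained in a multiple of the regular representation. We show that for a suitable group the complexity found above is already present here.

Let $L$ be the direct sum of countably many copies of $\mathbb Z/2$, and apply section 2 to its compact dual group $\Gamma$. Let $V_t$ be the finite subgroup of $\Gamma$ generated by $F_t-F_t$, and put $z_t=z(1,t_1)$. Then $F_t\subseteq z_t+V_t$.

**5.1 Lemma.** *If a closed null set $N$ meets $z_t+V_t$ for every $t\in S(\tau)$, then $\tau\in\mathrm{IF}$.*

*Proof.* Choose $t_1$ with $z(1,t_1)\notin N$. Suppose that $t=(t_1,\dots,t_k)$ has been chosen with $z_t+V_t$ disjoint from $N$. The set $N+V_t$ is closed and null, so it omits some $z(k+1,n)$. Let $t'=(t_1,\dots,t_k,n)$. Since $\Gamma$ has exponent $2$,
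$$
z_{t'}+V_{t'}=(z_t+V_t)\cup(z(k+1,n)+V_t),
$$
which is disjoint from $N$. Continue in this way, and apply Lemma 2.1. ∎

For $c=(t,j)\in C$ write $V_c=V_t$ and $z_c=z_t$. Let $\Omega_c=L/V_c^\perp$, a finite group with dual $V_c$, and let $\Omega$ be the disjoint union of the $\Omega_c$. Choose primes $p_c$ with $\sum_c|\Omega_c|/p_c<\infty$, and put $p_\omega=p_c$ for $\omega\in\Omega_c$.

**5.2 Definition.** Let
$$
Q=\bigoplus_{\omega\in\Omega}\mathbb F_{p_\omega},\qquad
K=\prod_{\omega\in\Omega}\mathbb F_{p_\omega}^\times,\qquad
G=Q\rtimes(K\rtimes L).
$$
Here $Q$ is discrete, the compact group $K$ acts by multiplication, and $L$ acts by permuting coordinates.

The group $G$ is solvable. It is an increasing union of compact open subgroups, so it is unimodular. We normalize Haar measure so that $K$ has measure $1$. Groups like $Q\rtimes K$ are a known source of atomic Plancherel measures [MP].

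Let $R$ be the right regular representation, and put $p=R(1_K)$ and $\mathcal H=pL^2(G)=\ell^2(G/K)$. The commutant of the left action of $G$ on $\mathcal H$ is $\mathcal M=pR(G)''p$. Let $B_0=pR(C_c(G))p$, and let $B$ be its norm closure. Operators in $B_0$ preserve the finitely supported functions on $G/K$.

We identify these algebras. The $K$-orbit of a point of $\hat Q=\prod\mathbb F_{p_\omega}$ is determined by the set of coordinates at which the point vanishes. So the orbit space is the space $\mathcal X$ of subsets of $\Omega$. Haar measure on $\hat Q$ projects to the product measure $m$ for which $\omega$ belongs to a set with probability $1/p_\omega$. By our choice of primes, $m$ is carried by the finite sets, and each of them has positive mass.

The Fourier transform identifies the span of $pR(Q)p$ with the locally constant functions on $\mathcal X$. Since $L$ normalizes $K$, it follows that $B_0$ is the algebraic crossed product of these functions by $L$. The vector $1_K$ is separating for $\mathcal M$. Its state sends $f\,l$ to $\int f\,dm$ if $l$ is the identity of $L$, and to $0$ otherwise. Therefore
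$$
\mathcal M=L^\infty(\mathcal X,m)\rtimes L .
$$
In particular $\mathcal M$ contains the von Neumann algebra $L^\infty(\Gamma)$ of $L$, and $B_0$ contains the locally constant functions on $\Gamma$.

Let $h_\infty$, $h_c$ and $h_*$ be the characteristic functions of, respectively, $\{\emptyset\}$, the set of singletons in $\Omega_c$, and the set of subsets with at least two elements. They are central projections in $\mathcal M$ with sum $1$. We have $h_\infty\mathcal M=L^\infty(\Gamma)$. The characters $v\in V_c$ of $\Omega_c$ give unitaries $u_v\in h_c\mathcal M$ which implement translation by $v$ on $\Gamma$. Thus
$$
h_c\mathcal M=\ell^\infty(\Omega_c)\rtimes L=L^\infty(\Gamma)\rtimes V_c .
$$
We realize this algebra by measurable functions from $\Gamma$ to the operators on $\ell^2(V_c)$. An element $f\in L^\infty(\Gamma)$ becomes $\mathrm{diag}(f(\gamma+v))_{v\in V_c}$, and $u_v$ becomes translation by $v$.

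For $b\in\mathcal M$ write $b_\infty$ and $b_c$ for the functions corresponding to $h_\infty b$ and $h_cb$. If $b\in B$, these functions are continuous, and
$$
\sup_\gamma\big\|b_c(\gamma)-\mathrm{diag}(b_\infty(\gamma+v))_{v\in V_c}\big\|\to0\quad\text{as } c\to\infty. \tag{4}
$$
Indeed, a locally constant function on $\mathcal X$ takes the same value at $\{\omega\}$ as at $\emptyset$ for all but finitely many $\omega$. So for $b\in B_0$ the difference in (4) is eventually zero, and the general case follows by density.

Choose proper open subgroups $E_c$ of $\Gamma$ which shrink to $0$ as $c\to\infty$. For $S\subseteq\Sigma$ put
$$
q^S=1-\sum_{c\in S\times\mathbb N}h_c1_{E_c+z_c}\in\mathcal M .
$$
Let $U^S$ be the representation of $G$ on
$$
H^S=q^S\mathcal H\oplus h_*\mathcal H\oplus h_*\mathcal H\oplus\cdots .
$$
It is square-integrable. Each summand $h_cq^S\mathcal H$ is one of two infinite-dimensional spaces, according to whether $c\in S\times\mathbb N$. Identifying both with $\ell^2$, we obtain a continuous map $S\mapsto\mathrm{Ad}\,U^S$ into $\mathrm{Act}(G,\mathcal K(\ell^2))$.

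**5.3 Theorem.** *Let $G$ be the group of Definition 5.2, and let $S=S(\tau)$. The following are equivalent:*

1. *$\tau$ has a branch;*
2. *$H^S$ has a dense subspace all of whose coefficient functions have compact support;*
3. *$\mathrm{Ad}\,U^S$ is $L^1$-proper;*
4. *$\mathrm{Ad}\,U^S$ has a generalized fixed-point algebra.*

*Hence the actions of $G$ on the compact operators which have a generalized fixed-point algebra form a complete analytic set. No Borel condition distinguishes them among the actions coming from square-integrable representations.*

*Proof.* (1) ⇒ (2). Let $N$ be the countable compact set of Proposition 2.2. For $c\in S\times\mathbb N$ choose $z_c'\in N\cap(z_c+V_c)$. Conjugating in each $h_c\mathcal M$ by $u_{z_c-z_c'}$, we may replace $q^S$ by
$$
q'=1-\sum_{c\in S\times\mathbb N}h_c1_{E_c+z_c'} .
$$
Let $g_c$ be the characteristic function of the set of subsets of $\Omega$ which meet $\Omega_c$. It is a central projection in $B_0$. Consider the following projections in $B_0$.

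- The projections $g_c(1-1_{E_c+z_c'})$ for $c\in S\times\mathbb N$, and $g_c$ for the other $c$.
- For each clopen $W\subseteq\Gamma\setminus N$, the projection $1_W\prod(1-g_c)$. The product is over the finitely many $c$ for which $W$ meets $N+E_c$.
- For each pair $\omega\ne\omega'$, the characteristic function of the set of subsets containing both.

Multiplying by $h_\infty$, $h_c$ and $h_*$ in turn shows that each of them lies under $q'$. Their supremum is $q'$, since the first kind supplies $h_cq'$, the second supplies $h_\infty$ because $N$ is null, and the third has supremum $h_*$. Thus the finitely supported functions are dense in $q'\mathcal H$ and in $h_*\mathcal H$. Their coefficient functions have compact support.

(2) ⇒ (3). Write $U=U^S$. Use the span of the operators $\theta_{\xi,\zeta}$ with $\xi$ in the given subspace, together with
$$
\|\theta_{\xi,\zeta}^*\,U_x\theta_{\xi',\zeta'}U_x^*\|=\|\zeta\|\,\|\zeta'\|\,|\langle\xi,U_x\xi'\rangle| .
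$$

(3) ⇒ (4). This was recalled in section 1.

(4) ⇒ (1). Let $\mathcal R\subseteq\mathcal K(H^S)$ be dense and relatively continuous. The crossed product acts on $L^2(G,H^S)$. For $w\in H^S$ define $Z_w:L^2(G)\to L^2(G,H^S)$ by $(Z_wg)(x)=g(x)U_xw$.

For $f\in C_c(G,\mathcal K(H^S))$ the operator $Z_v^*fZ_w$ has kernel $\langle v,f(x^{-1}y)U_{x^{-1}y}w\rangle$, so it lies in $R(C_c(G))$. Hence $Z_v^*[a,b]Z_w$ lies in the norm closure of $R(C_c(G))$ for $a,b\in\mathcal R$. Its kernel is $\langle U_xav,U_ybw\rangle$. So for $\xi=av$ the map $T_\xi g=U_g\xi$ is a bounded intertwiner from $L^2(G)$ to $H^S$, and $T_{av}^*T_{bw}=Z_v^*[a,b]Z_w$.

Let $\mathcal T$ be the set of restrictions to $\mathcal H$ of these $T_\xi$. Then $T^*T'\in B$ for all $T,T'\in\mathcal T$. The closed span of their ranges is $G$-invariant and contains every $K$-fixed vector, since $T_\xi1_K$ is the $K$-average of $\xi$. So it is all of $H^S$.

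Write $\bar T\in q^S\mathcal M$ for the component of $T$ in the first summand of $H^S$. The other components lie in $h_*\mathcal M$. So $T^*T'$ and $\bar T^*\bar T'$ agree under $h_\infty$ and under each $h_c$. Let $O$ be the set of $\gamma$ at which some $(T^*T)_\infty$ does not vanish. It is open. Every $\bar T_\infty$ vanishes almost everywhere off $O$, so by density of the ranges its complement is null.

Suppose that $z_t+V_t\subseteq O$ for some $t\in S$. For $v\in V_t$ choose $T_v\in\mathcal T$ with $(T_v^*T_v)_\infty(z_t+v)\ne0$. For $c=(t,j)$ consider the continuous matrix function
$$
M_c(\gamma)_{vw}=\langle\delta_v,(T_v^*T_w)_c(\gamma)\,\delta_w\rangle\qquad(v,w\in V_t).
$$
It is almost everywhere the Gram matrix of the vectors $(\bar T_v)_c(\gamma)\delta_v\in\ell^2(V_t)$. Since $\bar T_v\in q^S\mathcal M$, these vectors are orthogonal to $\delta_0$ for almost every $\gamma\in E_c+z_t$. Hence $\det M_c(z_t)=0$. But by (4), $M_c(z_t)$ converges to an invertible diagonal matrix as $j\to\infty$, a contradiction.

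So the closed null set $\Gamma\setminus O$ meets $z_t+V_t$ for every $t\in S$, and Lemma 5.1 gives (1). The final assertions follow from Proposition 1.3. ∎

Our methods leave two cases open. Section 4 needs a non-compact closed Abelian subgroup, and so says nothing about infinite free Burnside groups of large odd exponent, for example. And the group of Definition 5.2 is totally disconnected and not compactly generated.

**5.4 Question.** Is properness a non-Borel condition for every non-compact group? For a connected Lie group, is there a Borel criterion for a square-integrable representation to have a generalized fixed-point algebra?
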